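\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Evolution of the infected region]{Evolution of the Infected Region in a Diffusive SIS Epidemic Model with Mass Action Infection Mechanism and Small Movement Rate for the Infected Individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent SIS reaction-diffusion model with mass action, recruitment and death, in a heterogeneous periodic habitat of any dimension, as the movement rate $d_I$ of the infected individuals tends to zero. Earlier work on this limit describes the endemic equilibria. We show that a localized outbreak travels to its final profile on the time scale $d_I^{-1/2}$, and that its motion is governed by a free boundary problem. In this problem a constrained Hamilton--Jacobi equation is coupled to an elliptic equation for the susceptible population, and the infected population is the Lagrange multiplier. The problem has no comparison principle, and its multiplier is infinite-dimensional. Our main result is that its solution is nevertheless unique for all time. This holds for arbitrary initial data in one dimension, and in higher dimensions for Lipschitz data whose Laplacian is bounded below. No regularity of the solution or of the free boundary is assumed. The proof adds a second constraint, on the Laplacian, which removes the singularities of the solution without changing the epidemic.
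\end{abstract}
\maketitle

\section{Introduction and existing results}

Restricting the movement of infected people is one of the few measures available early in an epidemic. To judge such a measure, one needs to know where the disease will finally settle. One also needs to know how it gets there: which places are reached, in what order, and when. This paper addresses the second question.

We consider the SIS system with the mass action incidence of Kermack and McKendrick \cite{KM}, in the form introduced by Li, Peng and Wang \cite{LPW}:
\begin{equation}\label{model}
\begin{cases}
S_t-d_S\Delta S=\Lambda(x)-S-\beta(x)SI+\gamma(x)I,&x\in\T,\ t>0,\\
I_t-d_I\Delta I=\beta(x)SI-[\gamma(x)+\eta(x)]I,&x\in\T,\ t>0.
\end{cases}
\end{equation}
The unknowns are the densities of the susceptible and infected individuals, whose movement rates are $d_S,d_I>0$. The term $\Lambda-S$ is the net recruitment, and $\beta,\gamma,\eta$ are the rates of transmission, recovery and death. We assume that $\Lambda,\beta,\gamma,\eta$ are positive and of class $C^2$. The habitat $\T$ is a flat torus of dimension $n\geq1$. By even reflection, this includes the no-flux problem on an interval or a rectangular box, provided that the normal derivatives of the coefficients vanish on the boundary. As in \cite{PWZZ}, we call
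$$h(x)=\frac{\gamma(x)+\eta(x)}{\beta(x)}$$
the \emph{risk function}.

Following Allen, Bolker, Lou and Nevai \cite{ABLN}, small movement rates in SIS models have mostly been studied through the positive steady states, called endemic equilibria (EE). For mass action, see \cite{DW,WZ,WJL,CS,LPW,PSW1,PSW2}. Our starting point is the following result of Peng, Wang, Zhang and Zhou.

\begin{theo}\cite[Theorem 2.2]{PWZZ}\label{known}
Consider \eqref{model} on $(0,L)$ with no-flux boundary conditions, and let $\Lambda>\max h$ be constant. As $d_I\to0$ along a subsequence, the EE satisfy $S\to\hat S$ uniformly and $I\to\hat\mu$ weakly as measures, where
\begin{equation}\label{static}
-d_S\Delta\hat S=\Lambda-\hat S-\eta\hat\mu,\qquad \hat S\leq h,\qquad \hat\mu\geq0,\qquad\hat\mu(\{\hat S<h\})=0.
\end{equation}
\end{theo}

Theorem \ref{known} does not describe an actual outbreak, which starts in a small part of the habitat. Setting $d_I=0$, as is done for related models in \cite{SW}, does not describe it either, because the infection then never leaves its initial support. Moreover, convergence to an EE cannot be taken for granted: Li, Song, Zhang and Zhou \cite{LSZZ} have recently found periodic solutions of the model of \cite{ABLN}.

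The transport of the infection is carried by the exponentially small tail of $I$. It is therefore natural to study $u=\sqrt{d_I}\log I$, as Freidlin \cite{Fr} and Evans and Souganidis \cite{ES} did for the Fisher--KPP equation. There the saturation is local, and the comparison principle identifies the limit. In \eqref{model} the infected individuals deplete the susceptible ones at a distance, and that principle is lost.

The limit we obtain is a \emph{constrained Hamilton--Jacobi equation}, of the kind introduced in adaptive dynamics by Diekmann, Jabin, Mischler and Perthame \cite{DJMP}; see also \cite{PB,BMP}. Uniqueness is the central difficulty for such equations. When the Lagrange multiplier is a single function of time, it was proved under a structural assumption in \cite{PB}, for concave solutions by Mirrahimi and Roquejoffre \cite{MR}, and for multipliers of bounded variation by Calvez and Lam \cite{CL}. For finitely many multipliers, Champagnat and Jabin \cite{CJ} derived the limit along subsequences, and Champagnat and Henry \cite{CH} obtained uniqueness on a finite state space. Our multiplier is a measure on the habitat at each time. We know of no earlier uniqueness theorem for nonsmooth solutions on a continuous state space with more than one multiplier.

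Section 2 states the results, and section 3 proves them. Section 4 discusses their meaning for disease control and what remains open. The appendix lists the known facts that we use.

\section{Statement of main results}

Throughout the paper we write
$$\ep=\sqrt{d_I},\qquad A=1-d_S\Delta,\qquad P_\rho=e^{\rho d_S\Delta},$$
and we equip $H^1(\T)$ with the inner product
$$\langle f_1,f_2\rangle=\int_\T(f_1f_2+d_S\nabla f_1\cdot\nabla f_2)\dd x,\qquad \|f\|^2=\langle f,f\rangle.$$
We prescribe the initial data
\begin{equation}\label{data}
S(x,0)=S_0(x),\qquad I(x,0)=a(x)e^{g(x)/\ep},
\end{equation}
where $S_0,a,g\in C(\T)$, $S_0\geq0$, $a\geq0$, $a\not\equiv0$ and $g\leq0$. The choice $g\equiv0$ gives an arbitrary fixed initial state. Set
$$u_0=g\ \text{ on }\supp a,\qquad u_0=-\infty\ \text{ elsewhere}.$$
Let $(S^\ep,I^\ep)(x,t)$ be the solution of \eqref{model}, \eqref{data} evaluated at time $t/\ep$. Put $u^\ep=\ep\log I^\ep$ and $r^\ep=\beta(S^\ep-h)$. Then
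\begin{equation}\label{scaled}
\begin{gathered}
\ep S^\ep_t+AS^\ep=\Lambda-(\beta S^\ep-\gamma)I^\ep,\qquad \ep I^\ep_t=\ep^2\Delta I^\ep+r^\ep I^\ep,\\
u^\ep_t=\ep\Delta u^\ep+|\nabla u^\ep|^2+r^\ep.
\end{gathered}
\end{equation}

\subsection{The limit problem}
From now on $S$ denotes the limiting density. The limit problem is
\begin{equation}\label{limit}
\begin{cases}
-d_S\Delta S=\Lambda-S-\eta\,\mu(t),\\
u_t=|\nabla u|^2+\beta(S-h),\qquad u(\cdot,0)=u_0,\\
u\leq0,\qquad \mu(t)\geq0,\qquad \mu(t)\big(\{u(\cdot,t)<0\}\big)=0.
\end{cases}
\end{equation}
We call $Z(t)=\{x:u(x,t)=0\}$ the \emph{infected region}.

We say that $S$ is \emph{admissible} if $0\leq S\in L^\infty(\T\times(0,\infty))$ and $\mu(t):=(\Lambda-AS(\cdot,t))/\eta$ is a nonnegative measure for a.e.\ $t$. Then $\Delta S$ is bounded below, and we always use the representative $S=\lim_{\rho\to0}P_\rho S$. It is Borel, and upper semicontinuous (u.s.c.) in $x$.

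Since $S$ may be discontinuous, we solve the second equation of \eqref{limit} by the usual variational formula. Let $V$ be bounded, Borel and u.s.c.\ in $x$, and let $f:\T\to[-\infty,\infty)$ be u.s.c. For paths $\xi$ of class $H^1$, define
\begin{gather*}
J_V(\xi;t_0,t_1)=\int_{t_0}^{t_1}\Big(V(\xi(s),s)-\tfrac14|\dot\xi(s)|^2\Big)\dd s,\\
U[f,V](x,t)=\sup_{\xi(t)=x}\big\{f(\xi(0))+J_V(\xi;0,t)\big\}.
\end{gather*}

\begin{defi}\rm
A triple $(S,\mu,u)$ is a \emph{solution} of \eqref{limit} if $S$ is admissible with measure $\mu$, $u=U[u_0,\beta(S-h)]\leq0$, and $\mu(t)$ is carried by $Z(t)$ for a.e.\ $t$.
\end{defi}

\begin{theo}\label{th1}
Every sequence $\ep\to0$ has a subsequence along which the following assertions hold, for some solution $(S,\mu,u)$ of \eqref{limit} and all $T>0$.
\begin{enumerate}
\item[\rm(i)] $S^\ep\to S$ strongly in $L^2(0,T;H^1(\T))$.
\item[\rm(ii)] $I^\ep\dd x\dd t\to\mu(t)({\rm d}x)\dd t$ weakly as measures on $\T\times[0,T]$.
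\item[\rm(iii)] $u^\ep(\cdot,t)\to u(\cdot,t)$ in $L^1(\T)$ for every $t>0$. On each compact subset of $\{u<0\}$, there is $c>0$ such that $I^\ep\leq e^{-c/\ep}$ for small $\ep$.
\end{enumerate}
\end{theo}

\subsection{Uniqueness}
The next theorem is our main result.

\begin{theo}\label{th2}
Assume one of the following conditions.
\begin{enumerate}
\item[\rm(H1)] $n=1$.
\item[\rm(H2)] $n\geq2$, $u_0$ is Lipschitz, and $\Delta u_0$ is bounded below in the sense of distributions.
\end{enumerate}
Then \eqref{limit} has exactly one solution, with $S$ and $\mu$ identified up to null sets of times. In particular, Theorem \ref{th1} holds for the whole family $\ep\to0$, and the limit does not depend on $S_0$.
\end{theo}

\begin{re}\rm
Condition (H2) holds for $a>0$ and $g=-\operatorname{dist}(\cdot,D)^2$, where $D$ is any nonempty closed set. Thus the initial infected region is arbitrary. Nothing is assumed about the later evolution. The function $u$ may develop kinks, and components of $Z(t)$ may appear, merge or vanish.
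\end{re}

\subsection{Properties of the limit}
On $\T$, problem \eqref{static} is an obstacle problem with a unique solution $(\hat S,\hat\mu)$, and $\hat\mu\in L^\infty$; see Lemma \ref{a2}.

\begin{theo}\label{th3}
Let $(S,\mu,u)$ be any solution of \eqref{limit}.
\begin{enumerate}
\item[\rm(i)] For a.e.\ $t$, we have $-d_S\Delta S=\Lambda-S$ outside $Z(t)$, and $S=h$ on $Z(t)$ up to a set of capacity zero.
\item[\rm(ii)] For every $t>0$,
$$\int_t^\infty\|S(\cdot,s)-\hat S\|^2\dd s\leq\int_\T|u(x,t)|\,\frac{\eta}{\beta}\dd\hat\mu<\infty.$$
Consequently $\mu-\hat\mu\in L^2(0,\infty;H^{-1}(\T))$.
\item[\rm(iii)] If $n=1$ and $g\equiv0$, then $Z(t)$ lies within distance $Ct^2$ of $\supp a$, where $C$ depends only on the coefficients and the habitat.
\end{enumerate}
\end{theo}

\begin{re}\label{idea}\rm
The coupling in \eqref{limit} is monotone for the $H^1$ norm of $u/\beta$. The Hamilton--Jacobi flow is not stable in this norm, because of its convex kinks. To prove Theorem \ref{th2}, we run the same equation under an additional upper bound on the Laplacian. This convex constraint is again monotone in $H^1$, and it removes the kinks. If the bound is large enough, the modified function is still nonpositive and still vanishes on $Z(t)$.

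Three ingredients come from elsewhere. Placing a regular function between a forward and a backward value function is an idea of weak KAM theory; see Bernard \cite{Be}. Our time discretization is a variant of the catching-up scheme of Moreau \cite{Mo}. The final estimate under (H2) is that of Yudovich \cite{Yu}. Also, Theorem \ref{th3}(i) is the counterpart of the description of the multipliers through the zero set of $u$ in \cite{CJ}.
\end{re}

\section{Proof of main results: Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\subsection{Preliminaries}
Let $S$ be admissible, and put $\Lambda^*=\max\Lambda$. For a.e.\ $t$ we have $AS\leq\Lambda^*$. Hence
$$0\leq S\leq\Lambda^*,\qquad S\leq P_\rho S+\Lambda^*\rho,\qquad \|P_\rho S\|^2\leq\Lambda^*\int_\T S\dd x.$$
So $S\in L^\infty(0,\infty;H^1)$ and $\mu(t)\in H^{-1}$. If $\nu\in H^{-1}$ is a nonnegative measure, approximation by $P_\rho S$ shows that $\int S(\cdot,t)\dd\nu$ equals the duality pairing. We write
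$$r=\beta(S-h),\qquad r_\rho=\beta(P_\rho S-h).$$
Then, for a.e.\ $t$ and all $x$,
\begin{equation}\label{moll}
r\leq r_\rho+C\rho,\qquad \limsup_{\rho\to0,\ y\to x}r_\rho(y,t)\leq r(x,t).
\end{equation}
We call $t$ \emph{regular} if these facts hold at $t$ and $t$ is a Lebesgue point of $S:(0,\infty)\to H^1$. Almost every $t$ is regular.

\begin{lem}\label{stab}
Let $f_j\leq C$ and $|V_j|\leq C$. Suppose that for all $x$ and a.e.\ $s$,
$$\limsup_{j\to\infty,\ y\to x}f_j(y)\leq f(x),\qquad\limsup_{j\to\infty,\ y\to x}V_j(y,s)\leq V(x,s).$$
If $(x_j,t_j)\to(x,t)$, then $\limsup_jU[f_j,V_j](x_j,t_j)\leq U[f,V](x,t)$. Moreover, $U[f,V]$ is u.s.c., and the supremum defining it is attained when it is finite.
\end{lem}

\begin{proof}
We may assume that $U[f_j,V_j](x_j,t_j)$ is bounded below. Nearly optimal paths $\xi_j$, extended by constants after $t_j$, are then bounded in $H^1$. A subsequence converges weakly and uniformly to a path $\xi$ with $\xi(t)=x$. Fatou's lemma and the weak lower semicontinuity of $\int|\dot\xi|^2$ give the inequality. Taking $f_j=f$ and $V_j=V$ gives the last two assertions.
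\end{proof}

We will use the dynamic programming principle: for $U=U[f,V]$ and any path $\xi$,
\begin{equation}\label{dpp}
U(\xi(t_1),t_1)\geq U(\xi(t_0),t_0)+J_V(\xi;t_0,t_1),
\end{equation}
with equality along optimal paths.

\begin{lem}\label{contact}
Let $S$ be admissible, let $t$ be regular, and let $\nu\in H^{-1}$ be a nonnegative measure.
\begin{enumerate}
\item[\rm(a)] Let $E\subset\T$ be a Borel set and $\tau_0>0$. If $\int_t^{t+\tau}(S-h)(x,s)\dd s\leq0$ for all $x\in E$ and $0<\tau<\tau_0$, then $S(\cdot,t)\leq h$ holds $\nu$-a.e.\ on $E$.
\item[\rm(b)] If $(S,\mu,u)$ is a solution, then $S(\cdot,t)=h$ holds $\nu$-a.e.\ on $Z(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\nu'$ be the restriction of $\nu$ to $E\cap\{S(\cdot,t)>h\}$. Since the Green function of $A$ is positive, $\nu'\in H^{-1}$. Integrate the hypothesis against $\nu'/\tau$ and let $\tau\to0$. We obtain $\int(S(\cdot,t)-h)\dd\nu'\leq0$, so $\nu'=0$.

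(b) By \eqref{dpp} for constant paths and $u\leq0$, part (a) applies to $E=Z(t)$. For the opposite inequality, let $x\in Z(t)$, and let $\xi$ be an optimal path ending at $(x,t)$. Then
$$J_r(\xi;t-\tau,t)=-u(\xi(t-\tau),t-\tau)\geq0.$$
Hence $\int_{t-\tau}^t|\dot\xi|^2\leq C\tau$, and $|\xi(s)-x|\leq C\tau$ on $[t-\tau,t]$. By \eqref{moll},
$$0\leq\frac1\tau\int_{t-\tau}^tr_\rho(x,s)\dd s+C_\rho\tau+C\rho.$$
Letting $\tau\to0$ and then $\rho\to0$ gives $r(x,t)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{proof}[Proof of Theorem \ref{th1}]
We take $\ep\leq1$. The maximum principle gives $0\leq S^\ep\leq\max\{\max S_0,\Lambda^*,\max(\gamma/\beta)\}$, so $|r^\ep|\leq C$. Adding the equations for $S^\ep$ and $I^\ep$ gives
\begin{equation}\label{sum}
\ep(S^\ep+I^\ep)_t+AS^\ep=\ep^2\Delta I^\ep+\Lambda-\eta I^\ep.
\end{equation}
Integrating over $\T$, we find $\int I^\ep\dd x\leq C$ for all $t$. By comparison with the heat equation, for $0\leq s<t$,
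\begin{equation}\label{heat}
e^{-C(t-s)/\ep}e^{\ep(t-s)\Delta}I^\ep(\cdot,s)\leq I^\ep(\cdot,t)\leq e^{C(t-s)/\ep}e^{\ep(t-s)\Delta}I^\ep(\cdot,s).
\end{equation}
Taking $s=\max\{t-\ep,0\}$ shows that $I^\ep\leq C\ep^{-n}$. Taking $s=0$ shows that $u^\ep(\cdot,t)\geq-C_t$ for each $t>0$.

Next, multiply the equation for $S^\ep$ by $S^\ep-h$, and use $\beta S^\ep-\gamma=r^\ep+\eta$ and the equation for $I^\ep$. With $F(S)=\langle S-h,S\rangle-\int\Lambda(S-h)$, we get
$$\ep\frac{\rm d}{{\rm d}t}\int\Big(\frac{(S^\ep-h)^2}2+\frac\eta\beta I^\ep\Big)+F(S^\ep)+\int\beta(S^\ep-h)^2I^\ep=\ep^2\int I^\ep\Delta\frac\eta\beta.$$
Therefore
\begin{equation}\label{energy}
\int_0^TF(S^\ep)\dd t\leq C_T\,\ep.
\end{equation}
We may thus pass to a subsequence such that, for all $T$, $S^\ep\to S$ weakly in $L^2(0,T;H^1)$ and $I^\ep$ converges weakly as measures. By \eqref{sum}, $S$ is admissible and (ii) holds. Define
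$$u=U[u_0,r],\qquad u^*(x,t)=\limsup_{\ep\to0,\ (y,s)\to(x,t)}u^\ep(y,s),\qquad\cZ=\{u^*=0\}.$$
Then $u^*\leq0$, the set $\cZ$ is closed, and $I^\ep\to0$ locally uniformly outside $\cZ$. Hence, for a.e.\ $t$, the measure $\mu(t)$ is carried by the slice $\{x:(x,t)\in\cZ\}$. We now prove five claims.

\medskip
{\bf Claim 1.} \emph{If $r^\ep\leq V^\ep$ and $V^\ep\to V$ in $L^1(0,T;C(\T))$ with $V$ bounded, then $u^*\leq U[u_0,V]$ for $0\leq t<T$. In particular, $u^*(\cdot,0)\leq u_0$.}

Take smooth functions $f\geq u_0$ and $V'$, and let $w^\ep$ be the function in Lemma \ref{a1} with these data. By comparison,
$$u^\ep\leq w^\ep+\ep\log\max a+\int_0^T\|V^\ep-V'\|_\infty\dd t.$$
Let $\ep\to0$, then $V'\to V$ in $L^1(0,T;C(\T))$, and finally $f\downarrow u_0$ using Lemma \ref{stab}. The last assertion follows by taking $V^\ep$ constant.

\medskip
Let $\psi_\rho$ be a smooth radial function supported in the ball $B_\rho$, with $\int\psi_\rho^2=1$.

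{\bf Claim 2.} \emph{Suppose that for every $\rho>0$ there are times $s_\ep\geq0$ with $|s_\ep-t_0|\leq\rho$ and}
$$\liminf_{\ep\to0}\ \ep\log\int_{B_\rho(x_0)}I^\ep(y,s_\ep)\dd y\geq m>-\infty.$$
\emph{Then, for every $t_1>t_0$ and every path with $\xi(t_0)=x_0$,}
\begin{equation}\label{lower}
m+J_r(\xi;t_0,t_1)\leq\liminf_{\rho\to0}\liminf_{\ep\to0}\int\psi_\rho^2(y-\xi(t_1))u^\ep(y,t_1)\dd y\leq0.
\end{equation}

The last inequality holds because $I^\ep\leq C\ep^{-n}$. Let $Y(t)=\int\psi_\rho^2(y-\xi(t))u^\ep(y,t)\dd y$. Since $\xi\in H^1$, we have $|\xi(t_0+2\rho)-x_0|^2=o(\rho)$. The lower bound in \eqref{heat}, applied between $s_\ep$ and $t_0+2\rho$, therefore gives
$$\liminf_{\rho\to0}\liminf_{\ep\to0}Y(t_0+2\rho)\geq m.$$
By \eqref{scaled} and an integration by parts,
\begin{align*}
Y'&=\int\Big[\psi_\rho^2r^\ep+\psi_\rho^2|\nabla u^\ep|^2+\psi_\rho\nabla u^\ep\cdot(\psi_\rho\dot\xi-2\ep\nabla\psi_\rho)\Big]\\
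&\geq\int\psi_\rho^2r^\ep-\frac14\int|\psi_\rho\dot\xi-2\ep\nabla\psi_\rho|^2
=\int\psi_\rho^2r^\ep-\frac14|\dot\xi|^2-\ep^2\int|\nabla\psi_\rho|^2.
\end{align*}
Integrate over $[t_0+2\rho,t_1]$ and let $\ep\to0$, using the weak convergence of $r^\ep$. Locally, $S(\cdot,s)$ is the sum of a subharmonic function and a quadratic polynomial. Hence $\int\psi_\rho^2(y-x)r(y,s)\dd y\to r(x,s)$ for every $x$ as $\rho\to0$. Bounded convergence now gives \eqref{lower}.

We draw two consequences. First, Claim 2 applies with $t_0=s_\ep=0$, $x_0\in\supp a$ and $m=g(x_0)$. Thus, for all $x$ and $t>0$,
\begin{equation}\label{lower2}
u(x,t)\leq\liminf_{\rho\to0}\liminf_{\ep\to0}\int\psi_\rho^2(y-x)u^\ep(y,t)\dd y\leq0.
\end{equation}
Second,
\begin{equation}\label{noprofit}
J_r(\xi;t_0,t_1)\leq0\qquad\text{whenever }(\xi(t_0),t_0)\in\cZ.
\end{equation}
If $t_0=0$, this follows from $u^*(\cdot,0)\leq u_0$ and $u\leq0$. If $t_0>0$, put $x_0=\xi(t_0)$. Along a further subsequence there are points $(x_\ep,t_\ep)\to(x_0,t_0)$ with $u^\ep(x_\ep,t_\ep)\to0$. By \eqref{heat}, for fixed $\rho$ and small $\ep$,
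$$I^\ep(x_\ep,t_\ep)\leq C\ep^{-n}\int_{B_\rho(x_0)}I^\ep(y,t_\ep-\ep)\dd y+Ce^{-c\rho^2/\ep^2}.$$
So Claim 2 applies along this subsequence with $m=0$.

\medskip
{\bf Claim 3.} \emph{Assertion {\rm(i)} holds.}

By \eqref{noprofit} for constant paths and Lemma \ref{contact}(a), we have $S\leq h$ $\mu(t)$-a.e., for a.e.\ $t$. Hence
$$F(S(\cdot,t))=-\int(S-h)\eta\dd\mu(t)\geq0.$$
The quadratic part of $F$ is $\|\cdot\|^2$, so weak convergence gives
$$\int_0^TF(S^\ep)\dd t=\int_0^TF(S)\dd t+\int_0^T\|S^\ep-S\|^2\dd t+o(1).$$
The claim follows from \eqref{energy}.

\medskip
It remains to show that $u^*\leq u$. Where $\beta S^\ep<\gamma$, recovery is a source of susceptible individuals, and it could raise $S^\ep$ on very small sets. We first allow for this effect, and then show that it plays no role. Set
$$V=\max\{r,-\eta\}\ \text{ on }\cZ,\qquad V=r\ \text{ outside }\cZ.$$
This function is u.s.c.\ in $x$.

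{\bf Claim 4.} $u^*\leq U[u_0,V]$.

Fix $T$. Let $\chi:\T\times[0,T]\to[0,1]$ be smooth and equal to $1$ near $\cZ$, and put $k=\chi\gamma/\beta$. At any point where $S^\ep\geq k$ and $\chi=1$, we have $\beta S^\ep-\gamma\geq0$. On $\{\chi<1\}$, $I^\ep$ tends to zero uniformly. Hence there is a constant $C_\chi$ such that, for small $\ep$,
$$\ep k_t-d_S\Delta k\leq C_\chi,\qquad \ep S^\ep_t-d_S\Delta S^\ep\leq C_\chi\ \text{ on }\{S^\ep\geq k\}.$$
Let $W$ solve $\ep W_t-d_S\Delta W=C_\chi$, starting from $\max\{S^\ep,k\}$ at time $t-\ep\rho$. The maximum principle gives first $W\geq k$, and then $W\geq S^\ep$. That is,
$$S^\ep(\cdot,t)\leq P_\rho\big[\max\{S^\ep,k\}(\cdot,t-\ep\rho)\big]+C_\chi\rho\qquad\text{for }t\geq\ep\rho.$$
For $t<\ep\rho$ we bound $S^\ep$ by a constant. By Claim 3, this upper bound converges in $L^1(0,T;C(\T))$ to $P_\rho\max\{S,k\}+C_\chi\rho$. Apply Claim 1, and then let $\rho\to0$ using Lemma \ref{stab}. We obtain
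$$u^*\leq U\big[u_0,\beta(\max\{S,k\}-h)\big]\qquad\text{for }t<T.$$
Now let the support of $\chi$ shrink to $\cZ$, and use Lemma \ref{stab} again. Since $S\geq0$ and $\gamma-\beta h=-\eta$, the limiting potential is $V$.

\medskip
{\bf Claim 5.} $U[u_0,V]=u$.

Clearly $U[u_0,V]\geq u$. Let $\xi$ be optimal for $U[u_0,V](x,t)$, where $t>0$, and set
$$\omega(s)=u_0(\xi(0))+J_V(\xi;0,s),\qquad E=\{s\in[0,t]:(\xi(s),s)\in\cZ\}.$$
It suffices to show that $V=r$ along $\xi$ for a.e.\ $s$ in the compact set $E$. We may assume that $E\neq\emptyset$.

By \eqref{dpp} and Claim 4, $\omega(s)=U[u_0,V](\xi(s),s)\geq0$ on $E$. Let $s_0=\min E$. Since $V=r$ along $\xi$ before $s_0$, we have $\omega(s_0)\leq u(\xi(s_0),s_0)\leq0$. By \eqref{noprofit}, the increment of $\omega$ over each component of $[s_0,t]\setminus E$ is nonpositive. Differentiating \eqref{noprofit} gives $r\leq\frac14|\dot\xi|^2$ a.e.\ on $E$, and hence $\omega'\leq0$ a.e.\ on $E$. As $\omega$ is absolutely continuous, it follows that $\omega\leq0$ on $E$.

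Thus $\omega=0$ on $E$, and so $\omega'=0$ a.e.\ on $E$. There $V=\frac14|\dot\xi|^2\geq0$, which forces $V=r$.

\medskip
Claims 4 and 5 and \eqref{lower2} give $u^*\leq u\leq0$. Hence $\cZ\subset\{u=0\}$, and $(S,\mu,u)$ is a solution. The second part of (iii) also follows. Finally, fix $t>0$. The functions $u^\ep(\cdot,t)$ are uniformly bounded, and $\limsup u^\ep(\cdot,t)\leq u(\cdot,t)$ pointwise. Integrating \eqref{lower2} in $x$ and using Fatou's lemma gives $\liminf\int u^\ep(\cdot,t)\geq\int u(\cdot,t)$. These facts imply convergence in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We begin with some notation. Let $B=-2\nabla\log\beta$ and $\kappa=2\operatorname{Lip}(B)$, and define
$$\cL v=\Delta v+B\cdot\nabla v-\kappa v.$$
A direct computation gives
\begin{equation}\label{AL}
\beta A(v/\beta)=-d_S\cL v+qv,\qquad q=1-d_S\kappa-d_S\beta\Delta(1/\beta).
\end{equation}
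For admissible $S$ we have $0\leq P_\rho S\leq\Lambda^*$ and $AP_\rho S\leq\Lambda^*$. Hence there is a constant $C_1$, depending only on the coefficients, such that
\begin{equation}\label{C1}
|r|,\ |r_\rho|\leq C_1,\qquad\cL r_\rho\geq-C_1.
\end{equation}
By Lemma \ref{a3}, for continuous $v$ the inequality $\cL v\geq-M$ has the same meaning in the viscosity sense and in the sense of distributions. For $\tau>0$, define
$$Qv(x)=\max_{y\in\R^n}\Big\{v(y)-\frac{|x-y|^2}{4\tau}\Big\}.$$

\begin{lem}\label{Q}
If $v\in C(\T)$ and $\cL v\geq-M$, then $\cL Qv\geq-M$.
\end{lem}

\begin{proof}
Let $\psi\in C^2$ touch $Qv$ from above at $x$. Let $y$ be a maximizer for $Qv(x)$, and put $p=\nabla\psi(x)$. Since $\psi$ also touches $v(y)-|\cdot-y|^2/(4\tau)$ from above at $x$, we have $y-x=2\tau p$. Moreover, $\psi(\cdot+x-y)+\tau|p|^2$ touches $v$ from above at $y$. Thus
$$\Delta\psi(x)+B(y)\cdot p-\kappa\big(\psi(x)+\tau|p|^2\big)\geq-M.$$
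Since $|B(y)-B(x)|\,|p|\leq\kappa\tau|p|^2$, we obtain $\cL\psi(x)\geq-M$.
\end{proof}

Fix $T>0$, and set
\begin{equation}\label{K}
K=\frac{(d_S+\|q\|_\infty)C_1T}{\min\beta}+\|A(1/\beta)\|_\infty.
\end{equation}
For Lipschitz $f$, let $\Pi f$ be the smallest continuous function $v\geq f$ with $A(v/\beta)\geq-K$; see Lemma \ref{a2}. Adding a positive constant to $v/\beta$ preserves this inequality. Therefore
\begin{equation}\label{contr}
\|(\Pi f_1-\Pi f_2)/\beta\|_\infty\leq\|(f_1-f_2)/\beta\|_\infty.
\end{equation}
Finally, write $H(z)=|\nabla(\beta z)|^2/\beta$. The following lemma is the key step.

\begin{lem}\label{key}
Let $(S,\mu,u)$ be a solution, and let $0\leq t_0<T$. Assume that $f=u(\cdot,t_0)$ is Lipschitz and that $\Delta f$ is bounded below. Then there is a Lipschitz function $z$ on $\T\times[t_0,T]$, with $Az\in L^\infty$ and $\beta z(\cdot,t_0)=\Pi f$, such that
\begin{equation}\label{sandwich}
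u\leq\beta z\leq0\qquad\text{everywhere},
\end{equation}
and such that $e:=z_t-H(z)-(S-h)$ satisfies
\begin{equation}\label{compl}
e\geq0,\qquad Az+K\geq0,\qquad e\,(Az+K)=0\qquad\text{a.e.}
\end{equation}
If $n=1$, the Lipschitz constant of $z$ is bounded independently of $t_0$ and $f$.
\end{lem}

\begin{proof}
For $\rho>0$ and $N\in\mathbb N$, let $\tau=(T-t_0)/N$, $t_j=t_0+j\tau$ and $V_j=\int_{t_j}^{t_{j+1}}r_\rho(\cdot,s)\dd s$. Define
\begin{align*}
u^0&=f,& u^{j+1}&=Qu^j+V_j,\\
v^0&=\Pi f,& v^{j+1}&=\Pi(Qv^j+V_j),
\end{align*}
and put $z^j=v^j/\beta$. Clearly $v^j\geq u^j$.

\medskip
{\it Step 1: the sequence $u^j$.} Let $u_\rho$ be the value function with potential $r_\rho$ and datum $f$ at time $t_0$. By \eqref{dpp}, $u$ is the corresponding value function with potential $r$. Hence \eqref{moll} and Lemma \ref{stab} give
$$u_\rho\geq u-C\rho,\qquad\limsup_{\rho\to0}\ \max_{\T\times[t_0,T]}u_\rho\leq0.$$
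The function $u^j$ is given by the same formula as $u_\rho(\cdot,t_j)$, except that $r_\rho(\xi(s),s)$ is replaced by $r_\rho(\xi(t_{i+1}),s)$ for $s\in(t_i,t_{i+1})$. This changes the value of a path by at most $C_\rho\tau\int|\dot\xi|$. Optimal paths in both problems are bounded in $H^1$. So, given $\delta\in(0,1)$, we can choose first $\rho<\delta$ and then $\tau<\delta$ so that
\begin{equation}\label{uj}
u(\cdot,t_j)-\delta\leq u^j\leq\delta\qquad\text{for }0\leq j\leq N.
\end{equation}

\medskip
{\it Step 2: $v^m\leq\delta$ for $0\leq m\leq N$.} Fix $m$, and define backward in time
$$\phi^m=0,\qquad\phi^j=-Q(V_j-\phi^{j+1})\quad(0\leq j<m).$$
By the definition of $Q$, every continuous function $v$ satisfies
\begin{equation}\label{adj}
v\leq\phi^j+\delta\quad\Longleftrightarrow\quad Qv+V_j\leq\phi^{j+1}+\delta.
\end{equation}
Induction with \eqref{C1} and Lemma \ref{Q} gives $|\phi^j|\leq C_1T$ and $\cL(-\phi^j)\geq-C_1T$. Thus, by \eqref{AL} and \eqref{K},
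$$A\big((\phi^j+\delta)/\beta\big)\geq-K.$$
It follows that $v\leq\phi^j+\delta$ implies $\Pi v\leq\phi^j+\delta$ for Lipschitz $v$.

By \eqref{uj}, $u^m\leq\phi^m+\delta$. Using \eqref{adj} from right to left $m$ times gives $f\leq\phi^0+\delta$, and hence $v^0\leq\phi^0+\delta$. Using \eqref{adj} from left to right, and applying $\Pi$ after each step, gives $v^j\leq\phi^j+\delta$ for all $j\leq m$. In particular, $v^m\leq\delta$.

\medskip
{\it Step 3: regularity.} The inequality $Az^j\geq-K$ implies $z^j\geq-K$. Together with Step 2, this bounds $v^j$ uniformly. Choose $M$, independent of $\delta$, such that $\cL f\geq-M$ and $d_SM\geq\|q\|_\infty\|v^j\|_\infty$ for all $j$. We claim that
\begin{equation}\label{LS}
\cL v^j\geq-M-C_1j\tau.
\end{equation}
Write $v^j=\Pi\varphi$, where $\varphi=f$ if $j=0$, and $\varphi=Qv^{j-1}+V_{j-1}$ otherwise. By induction, \eqref{C1} and Lemma \ref{Q}, $\varphi$ satisfies the bound in \eqref{LS}. Let $\psi$ touch $v^j$ from above at $x$. If $v^j(x)=\varphi(x)$, then $\psi$ also touches $\varphi$, and the required inequality for $\psi$ follows. Otherwise $Az^j=-K$ near $x$. Then $v^j$ is $C^2$ there, and \eqref{AL} gives
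$$d_S\cL v^j=\beta K+qv^j\geq-d_SM.$$
This proves \eqref{LS}.

By \eqref{AL} and \eqref{LS}, $Az^j$ is bounded in $L^\infty$, independently of $j$ and $\delta$. Hence $v^j$ is bounded in $C^{1,1/2}$. The maximizer in $Qv^j(x)$ is then within $C\tau$ of $x$, and
$$Qv^j=v^j+\tau|\nabla v^j|^2+O(\tau^{3/2}).$$
Also $0\leq Qv^j-v^j\leq\tau\|\nabla v^j\|_\infty^2$. Since $\Pi v^j=v^j$, the estimate \eqref{contr} gives
$$\|z^{j+1}-z^j\|_\infty\leq C\tau\big(1+\|\nabla v^j\|_\infty^2\big).$$
If $n=1$, then $z^j_{xx}\leq(K+z^j)/d_S$ on a circle. This bounds $z^j_x$ independently of $t_0$ and $f$.

\medskip
{\it Step 4: passage to the limit.} Put $e^j=(v^{j+1}-Qv^j-V_j)/(\tau\beta)$. Then $e^j\geq0$ and $e^j(Az^{j+1}+K)=0$ a.e. Moreover,
\begin{equation}\label{scheme}
\begin{gathered}
\frac{z^{j+1}-z^j}\tau=G^j+e^j,\\
G^j=H(z^j)+\frac1\tau\int_{t_j}^{t_{j+1}}(P_\rho S-h)\dd s+O(\tau^{1/2}).
\end{gathered}
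\end{equation}
Let $\delta\to0$. By Step 3, along a subsequence the interpolants in time of $z^j$ converge uniformly, together with their spatial gradients, to a Lipschitz function $z$. Also $Az^{j+1}\to Az$ weakly-$*$ in $L^\infty$, and $G^j\to G:=H(z)+S-h$ strongly in $L^2$. Hence $e\geq0$ and $Az+K\geq0$.

By \eqref{dpp}, $u(x,t)\leq u(x,t_{j+1})+C_1\tau$ for $t\in[t_j,t_{j+1}]$. So \eqref{sandwich} follows from \eqref{uj}, Step 2 and $v^j\geq u^j$.

Finally, multiply \eqref{scheme} by $\tau(Az^{j+1}+K)$, integrate over $\T$, and sum over $j$. Since $2\langle z^{j+1}-z^j,z^{j+1}\rangle\geq\|z^{j+1}\|^2-\|z^j\|^2$, we get
$$\frac{\|z^N\|^2-\|z^0\|^2}2+K\int(z^N-z^0)\leq\sum_j\tau\int G^j(Az^{j+1}+K).$$
The limit $z$ belongs to $L^2(t_0,T;H^2)\cap H^1(t_0,T;L^2)$. Therefore the left side converges to $\iint z_t(Az+K)$. The right side converges to $\iint G(Az+K)$. Thus $\iint e\,(Az+K)\leq0$. Both factors are nonnegative, which proves \eqref{compl}.
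\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Existence follows from Theorem \ref{th1}. Let $(S_i,\mu_i,u_i)$, $i=1,2$, be two solutions, and fix $T$. The constant $K$ is the same for both.

Suppose that Lemma \ref{key} applies to both solutions at a time $t_0$. Let $z_i,e_i$ be the resulting functions, and put $w=z_1-z_2$. For a.e.\ $t$,
$$\frac12\frac{\rm d}{{\rm d}t}\|w\|^2=\int Aw\,(e_1-e_2)+\int Aw\,(S_1-S_2)+\int Aw\,\big(H(z_1)-H(z_2)\big).$$
By \eqref{compl}, the first term equals
$$-\int e_1(Az_2+K)-\int e_2(Az_1+K)\leq0.$$
By \eqref{sandwich}, $z_i\leq0$ everywhere and $z_i=0$ $\mu_i(t)$-a.e. So the second term equals
$$-\int w\eta\dd(\mu_1-\mu_2)=\int z_2\eta\dd\mu_1+\int z_1\eta\dd\mu_2\leq0.$$
In the third term, $H(z_1)-H(z_2)=b\cdot\nabla w+cw$, where $b=\nabla(\beta z_1+\beta z_2)$ and $c=b\cdot\nabla\log\beta$. Integrating by parts, we arrive at
\begin{equation}\label{main}
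\begin{split}
\frac12\frac{\rm d}{{\rm d}t}\|w\|^2\leq{}&\int w\,(b\cdot\nabla w+cw)+d_S\int\big(c|\nabla w|^2+w\nabla c\cdot\nabla w\big)\\
&+d_S\int\Big(Db\,\nabla w\cdot\nabla w-\frac12(\operatorname{div}b)|\nabla w|^2\Big).
\end{split}
\end{equation}
We claim that there is a Lipschitz function $z$ on $\T\times(0,T]$ such that
\begin{equation}\label{common}
u_i\leq\beta z\leq0,\qquad z_t\geq S_i-h\ \text{ a.e.},\qquad\text{for both }i=1,2.
\end{equation}

\medskip
{\it Case {\rm(H2)}.} Take $t_0=0$, so that $w(\cdot,0)=0$. The functions $b$, $w$ and $\nabla w$ are bounded. By Lemma \ref{a3}, $\|Db\|_{L^p}\leq Cp$ for all $p\geq2$. Hence \eqref{main} and H\"older's inequality give, for $X=\|w\|^2$,
$$X'\leq C\int(1+|Db|)(w^2+|\nabla w|^2)\leq CpX^{1-1/p},$$
with $C$ independent of $p$ and of $t\in[0,T]$. Thus $X(t)\leq(Ct)^p$. Letting $p\to\infty$ shows that $X=0$ for $t<1/C$. Repeating the argument gives $w\equiv0$ on $[0,T]$. Since $H\geq0$ and $e_i\geq0$, the function $z=z_1=z_2$ satisfies \eqref{common}.

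\medskip
{\it Case {\rm(H1)}.} On a circle, the lower bound for $(S_i)_{xx}$ also bounds $(S_i)_x$. So $r_i=\beta(S_i-h)$ satisfies
\begin{equation}\label{oneD}
|(r_i)_x|\leq C,\qquad(r_i)_{xx}\geq-C.
\end{equation}
Let $0<t_0<T$. The function $f_i=u_i(\cdot,t_0)$ is bounded. Comparing an optimal path $\xi$ with the paths $\xi(s)\pm ys/t_0$ gives
$$f_i(x+y)+f_i(x-y)-2f_i(x)\geq-C(t_0+t_0^{-1})y^2.$$
Thus $f_i$ is semiconvex, hence Lipschitz, and Lemma \ref{key} applies. In the rest of this case, all constants are independent of $t_0$.

The variational formula gives $|f_1-f_2|\leq2C_1t_0$. Also $\|Az_i\|_{L^1}\leq C$ at each time, because $Az_i+K\geq0$ has integral $\int(z_i+K)$. By \eqref{contr},
$$\|w(\cdot,t_0)\|^2\leq\|w(\cdot,t_0)\|_\infty\|Aw(\cdot,t_0)\|_{L^1}\leq Ct_0.$$
Next, we have $|b|\leq C$ and $b_x\leq C$. Consequently $\int|b_x|\leq C$ and $|c_x|\leq C(1+|b_x|)$. The last integrand in \eqref{main} is now $\frac12b_xw_x^2$, and
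$$\tfrac12b_xw_x^2+c_xww_x\leq\big(\tfrac12b_x+\tfrac14|b_x|+C\big)w_x^2+C(1+|b_x|)w^2.$$
The coefficient of $w_x^2$ is bounded above, and $\int|b_x|w^2\leq C\|w\|_\infty^2\leq C\|w\|^2$. So \eqref{main} gives $\frac{\rm d}{{\rm d}t}\|w\|^2\leq C\|w\|^2$. Therefore $\|w\|^2\leq Ct_0$ on $[t_0,T]$.

The functions $z_1,z_2$ are uniformly Lipschitz. As $t_0\to0$ along a subsequence, they converge locally uniformly to one and the same function $z$, which satisfies \eqref{common}.

\medskip
{\it Conclusion.} Apply $P_\rho$ to the differential inequality in \eqref{common}, integrate in time, and let $\rho\to0$. For every $x$ and $0<t<t+\tau\leq T$, we get
$$z(x,t+\tau)-z(x,t)\geq\int_t^{t+\tau}(S_i-h)(x,s)\dd s.$$
Since $z\leq0$, Lemma \ref{contact}(a) applies to both $S_1$ and $S_2$ with $E=\{z(\cdot,t)=0\}$, for a.e.\ $t$. By \eqref{common}, this set carries both $\mu_1(t)$ and $\mu_2(t)$. Hence $S_i\leq h$ $\mu_j(t)$-a.e.\ for all $i,j$. By Lemma \ref{contact}(b), $S_i=h$ $\mu_i(t)$-a.e. Therefore
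\begin{align*}
\|S_1-S_2\|^2&=-\int(S_1-S_2)\eta\dd(\mu_1-\mu_2)\\
&=\int(S_2-h)\eta\dd\mu_1+\int(S_1-h)\eta\dd\mu_2\leq0.
\end{align*}
So $S_1=S_2$ for a.e.\ $t$. Then $\mu_1=\mu_2$ and $u_1=u_2$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) The equation holds because $\mu(t)$ vanishes outside $Z(t)$. A Borel set that is null for every nonnegative measure in $H^{-1}$ has capacity zero. So the second assertion is Lemma \ref{contact}(b).

(ii) We have $A(S-\hat S)=\eta(\hat\mu-\mu)$. Moreover, $\hat S=h$ $\hat\mu$-a.e., $S=h$ $\mu$-a.e., and $\hat S\leq h$. Hence, for a.e.\ time,
$$\int(S-h)\eta\dd\hat\mu=\|S-\hat S\|^2+\int(h-\hat S)\eta\dd\mu\geq\|S-\hat S\|^2.$$
On the other hand, \eqref{dpp} and $u\leq0$ give $\int_t^{t'}\beta(S-h)(x,s)\dd s\leq|u(x,t)|$ for all $x$ and $t'>t$. Integrate against $(\eta/\beta)\hat\mu$ and let $t'\to\infty$. The resulting bound is finite because $u(\cdot,t)$ is bounded for $t>0$.

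(iii) Let $x\in Z(t)$, and let $\xi$ be an optimal path ending at $(x,t)$. It starts at some $y\in\supp a$. Put $\ell=\max_s|\xi(s)-y|$. Since $u_0(y)=0$, we have $\int_0^tr(y,s)\dd s\leq u(y,t)\leq0$. By \eqref{oneD},
$$0=J_r(\xi;0,t)\leq Ct\ell-\frac{\ell^2}{4t}.$$
Thus $\ell\leq4Ct^2$.
\end{proof}

\section{Discussions}

\subsection{The course of an outbreak as $d_I\to0$}
Under (H1) or (H2), problem \eqref{limit} determines the epidemic on the time scale $d_I^{-1/2}$. In the infected region, the susceptible density is held at the level of the risk function, and the equation for $S$ gives the infected density $(\Lambda-h+d_S\Delta h)/\eta$ in the interior of that region. Outside it, $u$ records the exponential size of the remaining infection. A location can become infected only when $u$ reaches zero there, and this need not happen next to the existing region.

By Theorem \ref{th3}(ii), the limit eventually approaches the stationary profile \eqref{static}, wherever the outbreak began. The profile of Theorem \ref{known} is thus the last stage of this evolution. Within the model, restricting movement postpones that stage by a time of order $d_I^{-1/2}$ but does not prevent it.

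\subsection{The motion of the front}
In the Fisher--KPP limit \cite{Fr,ES} with constant coefficients, the occupied region expands at a constant speed from the start. Theorem \ref{th3}(iii) shows that in one dimension our front starts from rest. The reason is that the infected region drains the susceptible population from its surroundings.

The following computation is formal and was not used above. Suppose that $\partial Z(t)$ is smooth, with outer normal $\nu$, and that $u$ is smooth up to it from outside. Then $\mu$ has a surface density $d_S\partial_\nu(S-h)/\eta$ on $\partial Z(t)$. Differentiating $\nabla u=0$ along an advancing front gives its normal velocity
$$\frac{\beta\,\partial_\nu(S-h)}{|u_{\nu\nu}|}.$$
This is a law of Hele-Shaw type, whose coefficient depends on the whole history of the epidemic.

\subsection{Conclusion}
We have derived the evolution of the infected region for \eqref{model} as $d_I\to0$, and proved that it is uniquely determined. Three questions remain open.

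First, for $n\geq2$ and initial data that vanish on an open set, we obtain convergence only along subsequences. Second, we do not treat curved boundaries, or no-flux problems whose coefficients have nonzero normal derivatives; \eqref{C1} can fail after reflection. Third, we do not treat the model with constant total population, also studied in \cite{PWZZ}. There $\eta=0$, whereas Claim 5 uses $\eta>0$.

\section{Appendix}

The first fact is the classical vanishing viscosity theorem, combined with the control formula for the limit; see \cite{Li,FS}.

\begin{lem}\label{a1}
Let $f$ and $V$ be smooth, and let $w^\ep$ solve
$$w_t=\ep\Delta w+|\nabla w|^2+V\ \text{ on }\T\times(0,T],\qquad w(\cdot,0)=f.$$
Then $w^\ep\to U[f,V]$ uniformly as $\ep\to0$.
\end{lem}

The second concerns the obstacle problem; see \cite{KS}.

\begin{lem}\label{a2}
Let $\varphi$ and $F$ be Lipschitz on $\T$. There is a unique $z\in H^1(\T)\cap C(\T)$ such that $z\geq\varphi$, $Az\geq F$ in the sense of distributions, and $Az=F$ in $\{z>\varphi\}$. It is the smallest continuous function satisfying the two inequalities. If $\varphi\in C^2$, then $Az\in L^\infty$.
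\end{lem}

The operator $\Pi$ corresponds to $\varphi=f/\beta$ and $F=-K$. Problem \eqref{static} corresponds to $z=-\hat S$, $\varphi=-h$ and $F=-\Lambda$.

Finally, we use a theorem of Ishii \cite{Is} and the Calder\'on--Zygmund inequality \cite{St}.

\begin{lem}\label{a3}
{\rm(a)} Let $B$ be Lipschitz, and let $\kappa,M$ be constants. A continuous function $v$ satisfies $\Delta v+B\cdot\nabla v-\kappa v\geq-M$ in the viscosity sense if and only if it does so in the sense of distributions.

{\rm(b)} If $Az\in L^\infty(\T)$, then $\|z\|_{W^{2,p}}\leq Cp\,\|Az\|_\infty$ for all $2\leq p<\infty$, where $C$ is independent of $p$ and $z$.
\end{lem}

\end{document}
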